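\documentclass[journal,onecolumn,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\Arikan}{Ar\i{}kan}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\vecA}{\mathbf{A}}
\newcommand{\veca}{\mathbf{a}}
\newcommand{\vecb}{\mathbf{b}}
\newcommand{\vecu}{\mathbf{u}}
\newcommand{\vecU}{\mathbf{U}}
\newcommand{\vecV}{\mathbf{V}}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\vecX}{\mathbf{X}}
\newcommand{\vecy}{\mathbf{y}}
\newcommand{\vecY}{\mathbf{Y}}
\newcommand{\concat}{\odot}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{theo}{Theorem}
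\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{subclaim}{Sub-claim}

\begin{document}

\title{Polar Codes for the Deletion Channel:\\ Strong Polarization without Guard Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves strong polarization for standard polar codes on the deletion channel with a constant deletion rate. Earlier proofs altered the codeword by inserting guard bands. We show that no alteration is needed, because the first frozen bits of a polar code already let the decoder locate most parts of the codeword in the received word. For every regular hidden-Markov input and every $\beta<1/2$, we obtain codes of length $N$ whose rate approaches the information rate, whose error probability is at most $2^{-N^\beta}$, and which are encoded and decoded in time $O(N\log N)$. A gap $\epsilon$ to the information rate is attained with length and complexity polynomial in $1/\epsilon$. We also determine the speed of polarization to second order, and find that the exponent $1/2$ is optimal. The coding results hold for every memoryless synchronization channel whose output lengths have exponential tails, and they yield capacity-achieving codes.
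\end{abstract}

\section{Introduction}

The \emph{deletion channel} drops each input bit independently with probability $\delta$, and delivers the surviving bits with no indication of their positions. It belongs to Dobrushin's class of \emph{synchronization channels}~\cite{Dobrushin}, which replace each input symbol by a random string and concatenate the results. The uncertainty about alignment grows with the block length. Hence the proofs of strong polarization for memoryless channels~\cite{Arikan,ArikanTelatar} and for finite-state channels~\cite{SasogluTal,ShuvalTal} do not apply.

In~\cite{TPFV}, Tal, Pfister, Fazeli, and Vardy prove that \Arikan's transform polarizes weakly on the deletion channel, for every regular hidden-Markov input. They leave strong polarization of the standard construction open, and instead separate parts of the codeword by runs of zeros called guard bands. For $0<\nu'<\nu\le 1/3$, their scheme approaches the information rate with error probability $2^{-\Lambda^{\nu'}}$ and decoding complexity $O(\Lambda^{1+3\nu})$, where $\Lambda$ is the transmitted length.

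In~\cite{PfisterTal}, Pfister and Tal use more elaborate guard bands to obtain the same bounds for a channel with insertions, deletions, and substitutions. In~\cite{AravaTal}, Arava and Tal improve the cube root to a square root for the deletion channel. They place guard bands at almost all polarization levels, and their decoding complexity is $O(\Lambda^4)$. To our knowledge, this is the best error bound known for polar coding on the deletion channel.

Capacity can also be approached by concatenated codes with buffers~\cite{Rubinstein,PLW}. In particular, Pernice, Li, and Wootters~\cite{PLW} obtain error probability $2^{-\Omega(\Lambda)}$ with quasi-linear decoding, for each fixed gap to capacity. This decay is faster than polarization with \Arikan's transform can give. However, their inner code is unstructured, and we know of no bound on the running time that is polynomial in the inverse gap.

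In this paper, we remove the guard bands. Cut a polar codeword into short segments. A prefix of the transformed vector determines a prefix of the transform of every segment, which we call the marker of that segment. Freezing the former prefix costs almost no rate, and gives the decoder enough markers to track the alignment. The tracking errors are not independent. We show that they nevertheless satisfy a product bound, and that such a bound suffices for strong polarization.

Our main result is Theorem~\ref{theo:main}. The channels and inputs it covers are defined in Section~\ref{sec:background}. The channels include the deletion channel, the channel of~\cite{PfisterTal}, and the Poisson repeat channel.

\begin{theo}\label{theo:main}
Fix a synchronization channel, a regular hidden-Markov input process with information rate $\calI$, and $\beta\in(0,1/2)$. There is a constant $\mu$ such that, for every $\epsilon\in(0,1/2]$ and every $N=2^n\ge\epsilon^{-\mu}$, some standard polar code of length $N$ has rate at least $\calI-\epsilon$ and probability of decoding error at most $2^{-N^\beta}$. The encoding and decoding complexities are $O(N\log N)$ and $O(N\log N+N\epsilon^{-\mu})$, respectively.
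\end{theo}

With $\epsilon=n^{-1/\mu}$, the rate approaches $\calI$ and both complexities are $O(N\log N)$. Thus the error exponent of~\cite{AravaTal} is attained by the unmodified code, at the cost of decoding a memoryless channel. With $\epsilon$ a small negative power of $N$, the gap to $\calI$ decays polynomially.

Theorem~\ref{theo:strong} is the underlying polarization statement. Here $\vecX$ consists of $N=2^n$ bits of the input process, $\vecU$ is its \Arikan\ transform, $\vecY$ is the channel output, and $\calH_{X|Y}=\lim H(\vecX|\vecY)/N$. The Bhattacharyya parameter $Z$ and the total variation $K$ are recalled in Appendix~\ref{sec:ZK}, and $Q$ is the tail of the standard normal distribution.

\begin{theo}\label{theo:strong}
Fix a synchronization channel, a regular hidden-Markov input process, and $\beta\in(0,1/2)$. As $n\to\infty$,
\begin{align}
\frac1N\left|\left\{i: Z(U_i|U_1^{i-1},\vecY)\le 2^{-N^\beta}\right\}\right|&\to 1-\calH_{X|Y}\;,\label{eq:low}\\
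\frac1N\left|\left\{i: K(U_i|U_1^{i-1},\vecY)\le 2^{-N^\beta}\right\}\right|&\to \calH_{X|Y}\;.\label{eq:high}
\end{align}
Suppose also that some string is a possible output for both input bits, as holds for the deletion channel with $\delta>0$. Then, for every real $\gamma$,
\begin{equation}\label{eq:second}
\frac1N\left|\left\{i: Z(U_i|U_1^{i-1},\vecY)\le 2^{-2^{(n+\gamma\sqrt n)/2}},\;\; K(U_i|U_1^{i-1})\le 2^{-N^\beta}\right\}\right|\to \calI\cdot Q(\gamma)\;.
\end{equation}
\end{theo}

The limit~\eqref{eq:second} has the same form as the one found for memoryless channels in~\cite{HMTU}. Letting $\gamma\to\infty$ shows that the exponent $1/2$ cannot be improved on any positive fraction of the nearly uniform bits, even by exact successive cancellation (SC) decoding.

Since the constants in our proof are uniform over a large family of inputs, we also obtain a polynomial bound on the length needed to approach capacity.

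\begin{theo}\label{theo:cap}
Fix a synchronization channel with capacity $C$, and $\beta\in(0,1/2)$. There is a constant $\mu$ such that, for every $\epsilon\in(0,1/2]$ and every $N=2^n\ge\epsilon^{-\mu}$, some standard polar code of length $N$ has rate at least $C-\epsilon$ and probability of decoding error at most $2^{-N^\beta}$. The encoding and decoding complexities are $O(N\log N)+N\cdot 2^{O(\epsilon^{-1}\log\epsilon^{-1})}$.
\end{theo}

Letting $\epsilon\to0$ slowly achieves capacity with complexity $O(N\log N)$. We do not obtain complexity polynomial in the inverse gap to \emph{capacity}, because we know of no input process of polynomial size that comes within $\epsilon$ of $C$. Also, the value of $\mu$ given by our proof is very large.

Several ingredients come from earlier work. We take from~\cite{TPFV} the two-stage view of the transform, trellis decoding of blocks, and the observation that trimming a block's output loses little information. Tracking alignment with a known random sequence goes back to Gallager~\cite{Gallager} and to the watermark codes of Davey and MacKay~\cite{DaveyMacKay}. Our use of suffixes in which many markers match is in the spirit of synchronization strings~\cite{HS}. The product bound is known in fault tolerance as local stochastic noise~\cite{Gottesman}, and min-sum decoding of polar codes is analyzed for memoryless channels in~\cite{CTS}. The polynomial rate of weak polarization rests on the potential method of~\cite{GX,HAU}, together with a way of gaining independence similar to that of~\cite{GNS}.

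The paper is organized as follows. Section~\ref{sec:background} fixes the setting, and Section~\ref{sec:rates} treats information rates. Section~\ref{sec:weak} proves weak polarization with a polynomial rate. Section~\ref{sec:sync}, which contains the main new argument, shows how to track the alignment. Section~\ref{sec:strong} describes the coding scheme and proves Theorems~\ref{theo:main} and~\ref{theo:strong}. Theorem~\ref{theo:cap} is proved in Appendix~\ref{sec:cap}.

\section{Background}\label{sec:background}

\subsection{Notation}

Logarithms are to base $2$, and $[m]=\{1,\ldots,m\}$. Intervals such as $(s,s']$ consist of integers. A string $\vecy$ has length $|\vecy|$, its substring $y_{s+1}\cdots y_t$ is written $\vecy(s,t]$, and $\concat$ denotes concatenation. A binary vector $\vecb$ has Hamming weight $\wt(\vecb)$ and complement $\bar\vecb$. The lengths $N$, $L$, $\ell$, and $B$ are always powers of two.

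The \Arikan\ transform $\calA$ is the identity on vectors of length one, and otherwise
\[
\calA(x_1,\ldots,x_N)=\calA(x_1\oplus x_2,\ldots,x_{N-1}\oplus x_N)\concat\calA(x_2,x_4,\ldots,x_N)\;.
\]
It is linear and invertible. Cut $\vecX$ into $\Phi=N/L=2^{n_1}$ consecutive pieces $\vecX(\phi)$ of length $L$, and put $\vecU=\calA(\vecX)$ and $\vecV(\phi)=\calA(\vecX(\phi))$. The recursion gives
\begin{equation}\label{eq:rows}
U_{(i-1)\Phi+1}^{i\Phi}=\calA\big(V_i(1),\ldots,V_i(\Phi)\big)\;,\qquad i\in[L]\;.
\end{equation}
We call this part of $\vecU$ \emph{row} $i$. Knowing the first $i$ rows is equivalent to knowing $V_1^i(\phi)$ for all $\phi$. For $\vecb\in\{0,1\}^{n_1}$, we write $(i,\vecb)$ for the index $(i-1)\Phi+1+\sum_j b_j2^{n_1-j}$. The bit at this index arises from $V_i(1),\ldots,V_i(\Phi)$ by $n_1$ levels of pairwise operations. Level $j$ uses the minus operation if $b_j=0$ and the plus operation if $b_j=1$; see Appendix~\ref{sec:ZK}.

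A \emph{standard polar code} is specified by an input process and an information set $\calU\subseteq[N]$, following Honda and Yamamoto~\cite{HY}. The bits $u_\iota$ are produced in order. If $\iota\in\calU$, then $u_\iota$ is a uniform message bit. Otherwise $\iota$ is \emph{frozen}, and $u_\iota=0$ exactly when
\begin{equation}\label{eq:frozen}
\xi_\iota<\Pr(U_\iota=0\,|\,U_1^{\iota-1}=u_1^{\iota-1})\;.
\end{equation}
The $\xi_\iota$ are independent, uniform on $[0,1]$, and known to the decoder, and an undefined conditional probability is taken to be $1/2$. The word $\calA^{-1}(\vecu)$ is transmitted unchanged. Some fixed choice of the $\xi_\iota$ does at least as well as the average, so shared randomness can be removed. For the uniform input, the result is a coset of a linear polar code.

\begin{defi}
A random subset $\calE$ of a finite set is \emph{$p$-sparse} if $\Pr(\calT\subseteq\calE)\le p^{|\calT|}$ for every fixed set $\calT$.
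\end{defi}

\subsection{Synchronization Channels}

Let $\calY$ be a finite alphabet. A \emph{synchronization channel} replaces each input bit $x$, independently, by a finite string over $\calY$ drawn from a distribution $W(\cdot|x)$, and outputs the concatenation. We always assume that the length of this string has an exponential tail. Equivalently, there is an integer $D\ge1$ with
\begin{equation}\label{eq:tail}
\sum_{\vecy}W(\vecy|x)\,2^{3|\vecy|/D}\le2\;,\qquad x\in\{0,1\}\;.
\end{equation}

Complexity means the worst-case number of arithmetic operations, once the code has been specified. A \emph{pattern} is a string over $\calY\cup\{?\}$, where $?$ matches any one symbol. For complexity statements only, we assume that the $W(\cdot|x)$-probability of matching a given pattern can be computed in time polynomial in its length. This is automatic when $W$ has finite support, and is clear for the Poisson repeat channel.

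\subsection{Input Processes}

Let $S_0,S_B,S_{2B},\ldots$ be a stationary, irreducible, aperiodic Markov chain on a finite set $\calS$. Each transition emits $B$ input bits. Given the whole state sequence, the emissions are independent, and the law of each is a fixed function of the two states of its transition. A \emph{regular hidden-Markov process} is the case $B=1$. We allow larger $B$ only for the sake of Theorem~\ref{theo:cap}.

Unless stated otherwise, constants, and thresholds implied by the word ``large'', may depend on the channel, on the transition matrix of the chain, and on $\beta$. They do not depend on $B$ or on the law of the emissions. Let $\pi$ be the stationary distribution, and put $\psi=1/\min_\sigma\pi(\sigma)$.

\begin{lemm}\label{lemm:mixing}
Cut the input into consecutive pieces whose lengths are multiples of $B$, and regard each piece together with its own output string. Let $E$ be an event determined by one piece. The conditional probability of $E$ given all earlier pieces is at most $\psi\Pr(E)$. The same holds given all later pieces.
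\end{lemm}
\begin{IEEEproof}
Given the state $S$ at its left end, the piece is independent of the earlier pieces, and $\Pr(E|S=\sigma)\le\Pr(E)/\pi(\sigma)$. For the later pieces, use the state at the right end.
\end{IEEEproof}

\subsection{Trellises}\label{sec:trellis}

We use SC trellis decoding~\cite{Wang},~\cite[Section~IV]{TPFV} in the following form. Suppose that the joint probability of an input $\vecx\in\{0,1\}^L$ and a fixed observation is the total weight of the paths labeled $\vecx$ in a trellis with $L$ sections. Then the conditional law of each bit of $\calA(\vecX)$, given the observation and any successively chosen earlier bits, can be computed recursively. Each of the $\log L$ levels of the recursion discards every second layer of vertices, and costs $O(\omega^3L)$ in total if its layers have at most $\omega$ vertices.

The input process has a trellis with at most $2^B|\calS|$ vertices per layer, and only $|\calS|$ vertices in layers at multiples of $B$. So all the probabilities in~\eqref{eq:frozen} are computed in time
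\begin{equation}\label{eq:enc}
O(N\log N+2^{O(B)}N)\;.
\end{equation}
The event that the output matches a given pattern also has a trellis. Its vertices record, in addition, how many symbols of the pattern have been produced.

\section{Information rates}\label{sec:rates}

Let $\vecX$ be the first $L$ input bits, and let $\vecY$ be their output. Define $\calH_X$ and $\calH_{X|Y}$ as the limits of $H(\vecX)/L$ and $H(\vecX|\vecY)/L$ along powers of two. The information rate is $\calI=\calH_X-\calH_{X|Y}$. We need a quantitative form of the usual argument that these limits exist.

\begin{lemm}\label{lemm:rates}
Both limits exist. For $L\ge\max\{2,B\}$, we have $H(\vecX)=L\calH_X+O(\log L)$ and $H(\vecX|\vecY)=L\calH_{X|Y}+O(\log L)$. The same estimates hold after further conditioning on $(S_0,S_L)$.
\end{lemm}
\begin{IEEEproof}
Cut an input $\vecX'$ of length $qL$, with output $\vecY'$, into $q$ pieces of length $L$. Let $\Gamma$ list the states at the ends of the pieces and the lengths of their outputs. By~\eqref{eq:tail}, each length has mean $O(L)$, and hence entropy $O(\log L)$. Thus $H(\Gamma)=O(q\log L)$. The pieces are independent given the states, so $H(\vecX'|\vecY',\Gamma)=qH(\vecX|\vecY,S_0,S_L)$. Therefore
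\[
0\le\frac{H(\vecX'|\vecY')}{qL}-\frac{H(\vecX|\vecY,S_0,S_L)}{L}\le O\!\left(\frac{\log L}{L}\right).
\]
Let $q\to\infty$. Since $L$ is arbitrary, the limit exists and obeys the same inequalities. Conditioning on $(S_0,S_L)$ changes an entropy by at most $2\log|\calS|$. For $H(\vecX)$, omit the outputs.
\end{IEEEproof}

\section{Weak polarization}\label{sec:weak}

In this section, we show that weak polarization occurs at a polynomial rate, even if the ends of the output are lost. We start with the memoryless case, which is known~\cite{GX,HAU}. A short proof is included to make clear that the constant is absolute.

\begin{lemm}\label{lemm:iid}
There is an absolute constant $c\in(0,1/12]$ with the following property. Take $q$ i.i.d.\ copies of a bit with side information, where $q$ is a power of two. Let $h_i$ be the entropy of the $i$-th transformed bit, given the earlier ones and all the side information. Then $\sum_i\min\{h_i,1-h_i\}\le q^{1-6c}$.
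\end{lemm}
\begin{IEEEproof}
Put $\Psi(z)=\sqrt{z(1-z^2)}$. By~\eqref{eq:relations}, $\min\{H,1-H\}\le\sqrt{H(1-H)}\le\Psi(Z)$. Applying~\eqref{eq:Zsteps} with $Z_1=Z_2=z$ gives
\[
\Psi(Z^+)^2=z(1+z^2)\,\Psi(z)^2\;,\qquad \Psi(Z^-)^2\le(2-z)(1-z^2)\,\Psi(z)^2\;.
\]
The two factors sum to $2-2z^2(1-z)$. This is less than $2$ except at $z\in\{0,1\}$, where the factors are unequal. So the average of their square roots is less than $1$ on all of $[0,1]$. By compactness, it is at most $2^{-6c}$ for some $c\in(0,1/12]$. Iterate $\log q$ times.
\end{IEEEproof}

Now let $\vecX$ have length $L$ and output $\vecY$, and put $\vecV=\calA(\vecX)$. Fix an integer $0\le d\le\sqrt L$. Let $\alpha,\alpha'$ be uniform on $\{0,\ldots,d\}$, independent of each other and of everything else. The \emph{trimmed output} $\vecY^*$ is $\vecY$ without its first $\alpha$ and last $\alpha'$ symbols. It is empty if $\alpha+\alpha'\ge|\vecY|$. Define
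\[
h_i^*=H(V_i|V_1^{i-1},\vecY^*)\;,\qquad
\hat h_i=H(V_i|V_1^{i-1},\vecY,S_0,S_L)\;,\qquad
h_i^\circ=H(V_i|V_1^{i-1},S_0,S_L)\;.
\]

\begin{lemm}\label{lemm:weak}
Let $L\ge B^8$ be large, and let $(h_i)$ be any one of these three sequences. Then $\sum_i\min\{h_i,1-h_i\}=O(L^{1-3c})$.
\end{lemm}
\begin{IEEEproof}
Write $h_i=H(V_i|V_1^{i-1},R)$, where $R$ is the relevant side information. Let $m$ be the power of two with $\sqrt L/2<m\le\sqrt L$, and cut $\vecX$ into $q=L/m$ pieces. The first $g=B\lceil L^{1/8}\rceil$ bits of a piece form its \emph{head}, and the rest form its \emph{body}. Note that $g\le2L^{1/4}<m$. The \emph{type} $T_j$ of piece $j$ is the pair of states at the two ends of its body.

Let $\Gamma$ consist of $S_0$, the types, and the bits of the heads. Unless $R=(S_0,S_L)$, include also $\alpha$, $\alpha'$, and the separate output strings of all heads and bodies. Then $R$ is a function of $\Gamma$. To recover $\Gamma$ from $R$, it suffices to specify the states, the heads, $2q$ lengths, $\alpha$, $\alpha'$, and at most $2d$ output symbols. So the entropies $h_i'=H(V_i|V_1^{i-1},\Gamma)$ satisfy $h_i'\le h_i$ and
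\[
\sum_i(h_i-h_i')=I(\vecX;\Gamma|R)\le H(\Gamma|R)=O(qg+q\log L+d+1)=O(L^{3/4})\;.
\]

Replacing the heads by zeros adds to $\vecV$ a vector determined by $\Gamma$, and so leaves $h_i'$ unchanged. Given the types, the bodies with their outputs are independent of one another and of the rest of $\Gamma$, and the law of each is determined by its type. Hence $h_i'=E[f_i(T_1,\ldots,T_q)]$, where $f_i\in[0,1]$ is the corresponding entropy for zero heads and independent bodies of prescribed types.

A head spans at least $L^{1/8}$ transitions, and the chain mixes geometrically. So the law of $(T_1,\ldots,T_q)$ is within $q2^{-\Omega(L^{1/8})}=O(1/L)$, in total variation, of the product of its marginals. Let $h_i''$ be the mean of $f_i$ under this product law. Then $|h_i'-h_i''|=O(1/L)$. Under the product law, the pieces are i.i.d., with their types and, where present, their body outputs as side information. By~\eqref{eq:rows}, Lemma~\ref{lemm:iid} applies to each of the $m$ rows, and gives
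\[
\sum_i\min\{h_i'',1-h_i''\}\le mq^{1-6c}\le L^{1-3c}\;.
\]
The claim follows, since $\min\{h,1-h\}$ is $1$-Lipschitz and $3c\le1/4$.
\end{IEEEproof}

Let $\calG(L,d)$ be the set of \emph{good} indices: those $i\in[L]$ with $h_i^*\le L^{-c}$ and $h_i^\circ\ge1-L^{-c}$.

\begin{lemm}\label{lemm:good}
For large $L\ge B^8$,
\begin{align}
\sum_{i\notin\calG(L,d)}\max\{h_i^\circ-h_i^*,0\}&\le2L^{1-c}\;,\label{eq:notgood}\\
|\calG(L,d)|&\ge(\calI-3L^{-c})L\;,\label{eq:manygood}\\
|\{i:\hat h_i\ge1-L^{-c}\}|&\ge(\calH_{X|Y}-3L^{-c})L\;.\label{eq:manyhigh}
\end{align}
\end{lemm}
\begin{IEEEproof}
By Lemma~\ref{lemm:weak}, only $O(L^{1-2c})$ indices have one of the three entropies in $(L^{-c},1-L^{-c})$. Any other index that is not good has $h_i^\circ-h_i^*\le L^{-c}$. This gives~\eqref{eq:notgood}. Since $H(\vecY|\vecY^*)=O(d+1)$, Lemma~\ref{lemm:rates} gives $\sum_i(h_i^\circ-h_i^*)\ge L\calI-O(\sqrt L)$. Each term is at most $1$, so~\eqref{eq:manygood} follows from~\eqref{eq:notgood}. Similarly, $\sum_i\hat h_i\ge L\calH_{X|Y}-O(\log L)$, and the terms below $1-L^{-c}$ contribute at most $2L^{1-c}$.
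\end{IEEEproof}

\section{Synchronization from frozen bits}\label{sec:sync}

Let $\ell\ge B^8$ be large, and put
\[
\kappa=(\log\ell)^2\;,\qquad\Delta=D\ell\;,\qquad\eta=\ell^{-c/2}\;,\qquad p_0=7\ell^{-c/12000}\;.
\]
We assume that $|\calG(\ell,0)|\ge\kappa$. By~\eqref{eq:manygood}, this holds once $\calI>0$ and $\ell$ exceeds a fixed polynomial in $1/\calI$.

Draw $\vecX$, of length $N\ge\ell$, from the input process, and cut it into $M=N/\ell$ \emph{segments} of length $\ell$. Let $t_j$ be the number of output symbols produced by the first $j$ segments, so that segment $j$ has output $\vecY(t_{j-1},t_j]$. Our aim is to estimate the $t_j$.

\subsection{Markers}

Let $\calG_0$ consist of the $\kappa$ smallest elements of $\calG(\ell,0)$, and let $k=\max\calG_0$. The \emph{marker} $\vecA(j)$ consists of the first $k$ bits of the transform of segment $j$. By~\eqref{eq:rows}, the markers are determined by $U_1^{kN/\ell}$.

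In the next definition, $\vecV$ is the transform of a single segment. Maximum a posteriori (MAP) estimates are set to $0$ in case of a tie or of conditioning on a null event.

\begin{defi}\label{defi:test}
A marker value $\veca\in\{0,1\}^k$ and a string $\vecy$ \emph{match} if all of the following hold.
\begin{enumerate}
\item $|\vecy|\le\Delta$.
\item For each $i\in\calG_0$, the MAP estimate of $V_i$, given $V_1^{i-1}=a_1^{i-1}$ and segment output $\vecy$, equals $a_i$.
\item For each $i\in\calG_0$, the probability $\Pr(V_i=a_i|V_1^{i-1}=a_1^{i-1})$ is defined and at most $2/3$.
\end{enumerate}
\end{defi}

The \emph{weight} $w_j$ of segment $j$ is $0$ if $\vecA(j)$ matches the output of that segment. Otherwise, $w_j=\max\{1,\lceil(t_j-t_{j-1})/\Delta\rceil\}$. In all cases,
\begin{equation}\label{eq:step}
0\le t_j-t_{j-1}\le\Delta\max\{1,w_j\}\;.
\end{equation}

\begin{lemm}\label{lemm:test}
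A fixed string matches $\vecA(j)$ with probability at most $(2/3)^\kappa$. Also, for every integer $s\ge1$, the conditional probability of $w_j\ge s$ given all earlier segments is at most $\eta^s$.
\end{lemm}
\begin{IEEEproof}
Fix the string, and reveal the bits of the marker in order. At each $i\in\calG_0$, at most one value satisfies conditions 2) and 3), and that value has conditional probability at most $2/3$. This proves the first claim.

By~\eqref{eq:tail} and Markov's inequality, $\Pr(t_j-t_{j-1}>s\Delta)\le2^{\ell-3s\ell}$. Hence $\Pr(w_j\ge s)\le2^{-s\ell}$ for $s\ge2$. For $s=1$, consider $i\in\calG_0$. With the true output, condition 2) fails at $i$ with probability at most $\ell^{-c}$, by~\eqref{eq:relations}. If condition 3) fails at $i$, then the entropy of $V_i$ given the realized earlier bits is below $0.92$. Since $H(V_i|V_1^{i-1})\ge1-\ell^{-c}$, this has probability at most $13\ell^{-c}$. Thus $\Pr(w_j\ge1)\le14\kappa\ell^{-c}+2^{-2\ell}$. Now apply Lemma~\ref{lemm:mixing}, and use that $\ell$ is large.
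\end{IEEEproof}

\subsection{The Tracking Algorithm}

A \emph{path} on $[s,s']$ is a sequence of integers $\tau_s,\ldots,\tau_{s'}$ with $|\tau_j-\tau_{j-1}|\le2\Delta$. It may move backwards. Step $j$ of the path is a \emph{hit} if $0\le\tau_{j-1}\le\tau_j\le|\vecY|$ and $\vecA(j)$ matches $\vecY(\tau_{j-1},\tau_j]$.

The algorithm receives $\vecY$ and the markers, and builds a path $\hat t_0,\ldots,\hat t_M$. It starts from $a=0$ and $\hat t_0=0$, and repeats the following until $a=M$.
\begin{enumerate}
\item Find the smallest $a'\in(a,M]$ such that some path on $[a,a']$ starting at $\hat t_a$ has at least $(a'-a)/2$ hits. Extend $\hat t$ by such a path, breaking ties by a fixed rule.
\item If there is no such $a'$, put $a'=M$ and extend $\hat t$ as a constant.
\item Replace $a$ by $a'$.
\end{enumerate}
We call each interval $(a,a']$ a \emph{round}. The rounds partition $[M]$. A round of length $v$ is computed by dynamic programming with $O(\Delta^2v^2)$ match tests. Indeed, each level has $O(\Delta v)$ reachable positions, each with $O(\Delta)$ predecessors.

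By the minimality of $a'$, at most half the steps in any proper prefix of a round are hits. So, in a round completed by step 1), at least half the steps in any suffix are hits. Every round other than the last is of this kind. Consequently, if a round starts at $a$, then
\begin{equation}\label{eq:suffix}
\mbox{$\hat t$ has at least $(a-s)/2$ hits in $(s,a]$, for every $0\le s\le a$.}
\end{equation}

\subsection{Analysis}

A hit at step $i$ is \emph{early} if $\tau_i\le t_{i-1}$, and \emph{late} if $\tau_{i-1}\ge t_i$. In these cases, the marker of segment $i$ matches a string produced entirely by earlier segments, or entirely by later ones. Put $\theta=1/100$.

\begin{defi}\label{defi:dirty}
For $j\in[M]$ and an integer $r\ge1$, let $J(j,r)=[j-r,j+r]\cap[M]$, and write this interval as $(s,s']$. The pair $(j,r)$ is
\begin{itemize}
\item \emph{heavy} if $\sum_{i\in J(j,r)}w_i\ge\theta r$;
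\item \emph{early} if some path on $[s,s']$ with $|\tau_s-t_s|\le11\Delta r$ has at least $\theta r$ early hits;
\item \emph{late} if some path on $[s,s']$ with $|\tau_{s'}-t_{s'}|\le11\Delta r$ has at least $\theta r$ late hits.
\end{itemize}
Let $\calD$ be the set of $j\in[M]$ for which some pair $(j,r)$ is of one of these three kinds.
\end{defi}

We first show, deterministically, that the algorithm is fast and accurate outside $\calD$. We then show that $\calD$ is sparse.

\begin{lemm}\label{lemm:clean}
If $j\in[M]\setminus\calD$, then the round containing $j$ has length at most $5$, and $|\hat t_j-t_j|\le16\Delta$.
\end{lemm}
\begin{IEEEproof}
Put $e_i=|\hat t_i-t_i|$. By~\eqref{eq:step},
\begin{equation}\label{eq:drift}
|e_i-e_{i-1}|\le(3+w_i)\Delta\;.
\end{equation}
Let $(a,a']$ be the round containing $j$. Let $a_0\le a$ be the largest index with $e_{a_0}\le\Delta$, which exists since $e_0=0$. Put
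\[
u=a-a_0\;,\qquad v=a'-a\;,\qquad r=u+v\;.
\]
The interval $J(j,r)=(s,s']$ contains $(a_0,a']$. Since $(j,r)$ is not heavy, the total weight of this interval is less than $\theta r$. So~\eqref{eq:drift} bounds both $e_s$ and $e_{s'}$ by $(1+3(2r+1)+\theta r)\Delta\le11\Delta r$. Since $(j,r)$ is neither early nor late, $\hat t$ has fewer than $\theta r$ early hits and fewer than $\theta r$ late hits in $J(j,r)$.

We first bound $u$. Consider a hit of $\hat t$ at a step $i\in(a_0,a]$ with $w_i=0$. We have $e_i>\Delta$. If $\hat t_i<t_i-\Delta$, then $\hat t_i<t_{i-1}$ by~\eqref{eq:step}, and the hit is early. If $\hat t_i>t_i+\Delta$, then $\hat t_{i-1}\ge\hat t_i-\Delta>t_i$ by condition 1) of Definition~\ref{defi:test}, and the hit is late. Fewer than $\theta r$ steps have $w_i\ne0$. Hence~\eqref{eq:suffix} gives
\begin{equation}\label{eq:u}
u\le6\theta r\;.
\end{equation}

To bound $v$, consider a path that pursues the true positions. Let $\tau_a=\hat t_a$, and let $\tau_i$ be the integer nearest to $t_i$ among those within $2\Delta$ of $\tau_{i-1}$. Put $f_i=\lceil|\tau_i-t_i|/\Delta\rceil$. By~\eqref{eq:step},
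\[
f_i\le\max\big\{0,\;f_{i-1}+\max\{1,w_i\}-2\big\}\;.
\]
If $w_i=f_{i-1}=0$, then $f_i=0$ and step $i$ is a hit. In every other case, $f_{i-1}-f_i+w_i\ge1$. Summing, the number of steps in $(a,a'-1]$ that are not hits is at most
\[
f_a+\sum_{i\in(a,a')}w_i\le1+3u+\sum_{i\in(a_0,a')}w_i\le1+3u+\theta r\;,
\]
where the first inequality follows from~\eqref{eq:drift}. The round did not end at $a'-1$, so this number is at least $(v-1)/2$. Thus $v\le3+6u+2\theta r$.

Together with~\eqref{eq:u}, this gives $r\le3+44\theta r$, and so $r\le5$. Now $6\theta r<1$, which forces $u=0$ and $w_i=0$ throughout $J(j,r)$. By~\eqref{eq:drift}, $e_j\le\Delta+5\cdot3\Delta$.
\end{IEEEproof}

\begin{lemm}\label{lemm:sparse}
The set $\calD$ is $p_0$-sparse.
\end{lemm}
\begin{IEEEproof}
Put $\zeta=8\eta^{\theta/2}$. For large $\ell$, both $\eta$ and $\zeta$ are at most $1/4$. Fix pairs $(j_1,r_1),(j_2,r_2),\ldots$ whose intervals are disjoint, and let $r=\sum_hr_h$. The intervals have total length at most $3r$. We claim that, for each of the three kinds,
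\begin{equation}\label{eq:family}
\Pr(\mbox{all these pairs are of that kind})\le\zeta^r\;.
\end{equation}

For heavy pairs, Lemma~\ref{lemm:test} shows that the conditional mean of $\eta^{-w_i/2}$, given the earlier segments, is at most $1+\sum_{s\ge1}\eta^{s/2}\le2$. Markov's inequality then bounds the probability by $2^{3r}\eta^{\theta r/2}=\zeta^r$.

For early pairs, describe the path on each interval $(s,s']$ by the differences $\tau_i-t_s$, and specify its set of early hits. The number of descriptions is at most
\[
\prod_h(22\Delta r_h+1)(4\Delta+1)^{3r_h}2^{3r_h}\le(23000\Delta^4)^r\;.
\]
Fix a description with at least $\theta r$ specified steps in total, and reveal the segments from left to right. Let $i\in(s,s']$ be a specified step. Segments $1,\ldots,i-1$ determine $t_s$. They therefore determine whether $0\le\tau_{i-1}\le\tau_i\le t_{i-1}$ and, if so, the string $\vecY(\tau_{i-1},\tau_i]$. By Lemmas~\ref{lemm:mixing} and~\ref{lemm:test}, step $i$ is an early hit with conditional probability at most $\psi(2/3)^\kappa$. Whether it is one is known once segment $i$ has been revealed. So the probability in~\eqref{eq:family} is at most
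\[
\big(23000\Delta^4(\psi(2/3)^\kappa)^\theta\big)^r\;.
\]
This is at most $\zeta^r$ for large $\ell$, since $(2/3)^\kappa$ decays faster than any power of $\ell$.

For late pairs, describe each path by the differences $\tau_i-t_{s'}$, and reveal the segments from right to left. Segments $i+1,\ldots,M$ determine $t_{s'}-t_i$ and the output after position $t_i$. Thus the same argument applies, and~\eqref{eq:family} is proved.

Now suppose that a nonempty set $\calT$ is contained in $\calD$. For each $j\in\calT$, choose a pair $(j,r(j))$ that witnesses this. Go through these pairs in order of decreasing $r(j)$, and keep a pair if its interval is disjoint from those already kept. Every element of $\calT$ is then within $2r(j)$ of some kept $j$. So the kept radii sum to at least $|\calT|/5$, and those of a single kind sum to at least $|\calT|/15$. We take a union bound over that kind, the subset of $\calT$ forming the centers, and the radii. Using~\eqref{eq:family} and $\zeta^r\le\zeta^{|\calT|/30}\zeta^{r/2}$, we get
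\[
\Pr(\calT\subseteq\calD)\le3\,\zeta^{|\calT|/30}\Big(1+\sum_{r\ge1}\zeta^{r/2}\Big)^{|\calT|}\le\big(6\zeta^{1/30}\big)^{|\calT|}\le p_0^{|\calT|}\;.
\]
\end{IEEEproof}

\begin{lemm}\label{lemm:time}
With probability at least $1-2\exp(-\sqrt M)$, the squares of the lengths of the rounds sum to at most $7M$.
\end{lemm}
\begin{IEEEproof}
We may assume $p_0\le1/11$. Rounds of length at most $5$ contribute at most $5M$. By Lemma~\ref{lemm:clean}, all other rounds are contained in $\calD$. By Lemma~\ref{lemm:sparse}, the probability that one of them is longer than $\sqrt M$ is at most $Mp_0^{\sqrt M}\le\exp(-\sqrt M)$.

Let $\Sigma$ be the sum of $v^2$ over the rounds whose length $v$ satisfies $6\le v\le\sqrt M$. For $v\le\sqrt M$, put $g(v)=\exp(v^2/\sqrt M)-1$, so that $g(v)\le v^2\exp(v)/\sqrt M$. Then $\exp(\Sigma/\sqrt M)$ is the product of $1+g(v)$ over these rounds. Expand the product. Each term corresponds to a family of disjoint intervals contained in $\calD$. Hence, with $J$ ranging over the intervals in $[M]$ of length at most $\sqrt M$,
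\[
E\big[\exp(\Sigma/\sqrt M)\big]\le\prod_J\big(1+g(|J|)p_0^{|J|}\big)\le\exp\Big(\sqrt M\sum_{v\ge1}v^24^{-v}\Big)\le\exp(\sqrt M)\;.
\]
By Markov's inequality, $\Pr(\Sigma>2M)\le\exp(-\sqrt M)$.
\end{IEEEproof}

\section{Strong polarization}\label{sec:strong}

\subsection{Overview of the Coding Scheme}\label{sec:scheme}

We keep the parameters of Section~\ref{sec:sync}, and put
\[
L=\ell^{\lceil3/c\rceil}\;,\qquad d=32\Delta\;,\qquad p=6p_0^{1/3}\;,\qquad z=2\sqrt p\;.
\]
For large $\ell$, we have $d\le\sqrt L$ and $z<1$. Note that $z$ is a constant times a negative power of $\ell$. Cut the input into $\Phi=N/L=2^{n_1}$ \emph{blocks} of length $L$. Block $\phi$ ends with segment $j_\phi=\phi L/\ell$. From now on, rows refer to this partition. Row $i$ is \emph{usable} if $i\in\calG(L,d)$ and $i>kL/\ell$. The markers are determined by the first $kL/\ell$ rows, and so by bits that precede every usable row.

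Message bits will be placed only in usable rows. The decoder can therefore compute the markers from~\eqref{eq:frozen}, and run the tracking algorithm. For each block, it then cuts out the \emph{window}
\[
\hat\vecY(\phi)=\vecY\big(\hat t_{j_{\phi-1}}+16\Delta,\;\hat t_{j_\phi}-16\Delta\big]\;,
\]
which is taken to be empty if its ends are out of order or out of range. Since $\hat t$ is a path, a window has length at most $2DL$. If both estimates are within $16\Delta$ of the truth, then the window is the output of block $\phi$, trimmed by some amounts $\alpha,\alpha'\in\{0,\ldots,d\}$.

The decoder then decides the bits of $\vecU$ in order, using~\eqref{eq:frozen} at frozen indices. On reaching a usable row $i$, it knows $V_1^{i-1}(\phi)$ for every block. It computes $\tilde V_i(\phi)$ by applying the MAP rule for $V_i$ given $(V_1^{i-1},\vecY^*)$, with $\hat\vecY(\phi)$ in the role of $\vecY^*$. The message bits of the row are decided from these estimates by \emph{min-sum} SC decoding. That is, $V_i(\phi)$ receives the score $(-1)^{\tilde V_i(\phi)}$. If two bits have scores $\lambda$ and $\lambda'$, then their sum receives the score $\sgn(\lambda\lambda')\min\{|\lambda|,|\lambda'|\}$. Once that sum has been decided to be $u$, the second bit receives the score $(-1)^u\lambda+\lambda'$. A message bit is decided to be $0$ exactly when its final score is positive.

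For an index $\iota$ in a usable row, let $\hat U_\iota$ be the result of this rule when it is supplied with the true $U_1^{\iota-1}$. It is a function of $(U_1^{\iota-1},\vecY)$.

\subsection{Auxiliary Lemmas}

In this subsection, $\vecX$ is drawn from the input process. We first check that freezing the markers costs little.

\begin{lemm}\label{lemm:usable}
The fraction $\varrho$ of usable rows is at least $\calI-O(\ell^{-c})$.
\end{lemm}
\begin{IEEEproof}
Consider one block, with transform $\vecV$ and output $\vecY$. Each $i\in\calG(L,d)$ has $I(V_i;\vecY|V_1^{i-1})\ge h_i^\circ-h_i^*\ge1/2$. So the number of good indices $i\le kL/\ell$ is at most $2I(V_1^{kL/\ell};\vecY)$.

The vector $V_1^{kL/\ell}$ is equivalent to the markers of the $L/\ell$ segments of the block. Its entropy is at most the sum of their entropies. Its conditional entropy can only decrease if we reveal the separate segment outputs and the states between the segments. Writing $\vecA$ and $\vecY_0$ for the marker and output of the first segment, we get
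\begin{align*}
\frac\ell L\,I(V_1^{kL/\ell};\vecY)&\le H(\vecA)-H(\vecA|\vecY_0,S_0,S_\ell)\\
&\le H(\vecA|S_0,S_\ell)-H(\vecA|\vecY_0)+4\log|\calS|\\
&\le\kappa+2\ell^{1-c}+4\log|\calS|\;.
\end{align*}
The last step uses the chain rule and~\eqref{eq:notgood}, at length $\ell$ with no trimming, since exactly $\kappa$ of the first $k$ indices are good at that length. Now apply~\eqref{eq:manygood} at length $L$.
\end{IEEEproof}

\begin{lemm}\label{lemm:errors}
Fix a usable row $i$, and compute $\tilde V_i(\phi)$ from the true earlier rows. Then $\calE=\{\phi:\tilde V_i(\phi)\ne V_i(\phi)\}$ is $p$-sparse.
\end{lemm}
\begin{IEEEproof}
Call a block \emph{fragile} if the MAP rule errs on its own trimmed output for at least one choice of $\alpha,\alpha'\in\{0,\ldots,d\}$. For uniform $\alpha,\alpha'$, the error probability is at most $h_i^*\le L^{-c}\le\ell^{-3}$. So a block is fragile with probability at most $(d+1)^2\ell^{-3}\le p_0/\psi$. Fragility is determined by the block and its output. By Lemma~\ref{lemm:mixing}, the set of fragile blocks is $p_0$-sparse.

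If $\phi\in\calE$, then Lemma~\ref{lemm:clean} shows that $j_{\phi-1}\in\calD$, or $j_\phi\in\calD$, or block $\phi$ is fragile. Each alternative defines a $p_0$-sparse set of blocks, by Lemma~\ref{lemm:sparse} and the above. If $\calT\subseteq\calE$, then one of these three sets contains at least a third of $\calT$. For nonempty $\calT$, this has probability at most $3\cdot2^{|\calT|}p_0^{|\calT|/3}\le p^{|\calT|}$.
\end{IEEEproof}

For $\vecb\in\{0,1\}^{n_1}$, let $F_\vecb(z)$ be obtained from $z$ in $n_1$ steps, where step $j$ doubles the current value if $b_j=0$ and squares it if $b_j=1$. This is the process studied in~\cite{ArikanTelatar}. The next lemma shows that it controls the decoder even though the errors are dependent.

\begin{lemm}\label{lemm:minsum}
If $\iota=(i,\vecb)$ lies in a usable row, then $\Pr(\hat U_\iota\ne U_\iota)\le F_\vecb(z)$.
\end{lemm}
\begin{IEEEproof}
If a bit with true value $x$ has score $\lambda$, call $\rho=(-1)^x\lambda$ its \emph{margin}. When the earlier decisions are correct, the two operations turn margins $\rho,\rho'$ into
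\[
\rho^-=\sgn(\rho\rho')\min\{|\rho|,|\rho'|\}\ge\min\{\rho,\rho'\}\;,\qquad\rho^+=\rho+\rho'\;.
\]
So the quantities $\chi=p^{\rho/2}$ satisfy $\chi^-\le\chi+\chi'$ and $\chi^+=\chi\chi'$. The two operands of each operation come from disjoint sets of blocks. Hence the final $\chi$ is at most $f(\chi_1,\ldots,\chi_\Phi)$, where $\chi_\phi$ is the initial value for block $\phi$, and $f$ is a multilinear polynomial with nonnegative coefficients and $f(z,\ldots,z)=F_\vecb(z)$.

We have $\chi_\phi\le p^{1/2}+p^{-1/2}\mathbf 1\{\phi\in\calE\}$. By Lemma~\ref{lemm:errors}, for every set $\calT$ of blocks,
\[
E\Big[\prod_{\phi\in\calT}\chi_\phi\Big]\le\sum_{\calT'\subseteq\calT}p^{|\calT\setminus\calT'|/2}\,p^{-|\calT'|/2}\,p^{|\calT'|}=z^{|\calT|}\;.
\]
So the final $\chi$ has mean at most $F_\vecb(z)$. A wrong decision implies that it is at least $1$, and Markov's inequality completes the proof.
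\end{IEEEproof}

\begin{lemm}\label{lemm:states}
Let $\iota=(i,\vecb)$, and let the entropies $h_i^\circ,\hat h_i$ refer to length $L$.
\begin{enumerate}
\item If $h_i^\circ\ge1-L^{-c}$, then $K(U_\iota|U_1^{\iota-1})\le F_{\bar\vecb}(z)$.
\item If $\hat h_i\ge1-L^{-c}$, then $K(U_\iota|U_1^{\iota-1},\vecY)\le F_{\bar\vecb}(z)$.
\item Suppose that some string is a possible output for both input bits. There is $z_*>0$, depending on the channel, the input, and $L$, but not on $N$, such that $Z(U_\iota|U_1^{\iota-1},\vecY)\ge z_*^{2^{\wt(\vecb)}}$ in every usable row.
\end{enumerate}
\end{lemm}
\begin{IEEEproof}
Reveal the states at the ends of all blocks and, in parts 2) and 3), the separate block outputs. This can only increase $K$ and decrease $Z$. For fixed values of these states, the blocks are independent, so~\eqref{eq:Zsteps} and~\eqref{eq:Ksteps} apply at every level within the row. It suffices to prove each bound for fixed states, and then average.

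For large $\ell$, each value of $(S_0,S_L)$ has probability at least $1/(2\psi^2)$. Under the hypothesis of 1) or 2), the relevant entropy is thus at least $1-2\psi^2L^{-c}$ for every fixed pair of states. By~\eqref{eq:relations}, each block starts with $K\le2\psi L^{-c/2}\le z$. By~\eqref{eq:Ksteps}, a minus level squares this bound and a plus level doubles it. This proves 1) and 2).

In a usable row, the same estimate shows that $V_i$ has positive entropy given $V_1^{i-1}$ and any fixed pair of states. So, for that pair, two possible inputs agree on $V_1^{i-1}$ and differ on $V_i$. Both can produce $L$ copies of the common string as their output. Hence the block has $Z>0$. Let $z_*$ be the least such value over usable rows and pairs of states. By~\eqref{eq:Zsteps}, a minus level preserves a lower bound on $Z$ and a plus level squares it. This proves 3).
\end{IEEEproof}

Call $\vecb$ \emph{typical} if $F_\vecb(z)\le2^{-2^{\wt(\vecb)}}$ and $F_{\bar\vecb}(z)\le2^{-2^{\wt(\bar\vecb)}}$.

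\begin{lemm}\label{lemm:typical}
All but a fraction $6z^{1/4}$ of the vectors $\vecb$ are typical.
\end{lemm}
\begin{IEEEproof}
By induction on $n_1$,
\[
-\log F_\vecb(z)=2^{\wt(\vecb)}\big(\log(1/z)-\Sigma\big)\;,\qquad\mbox{where}\quad\Sigma=\sum_{j:\,b_j=0}2^{-(b_1+\cdots+b_j)}\;.
\]
Let $\vecb$ be the start of an infinite sequence of fair bits, and let $G_m$ be the number of zeros that are preceded by exactly $m$ ones. Then $\Sigma\le\sum_{m\ge0}2^{-m}G_m$, and $\Pr(G_m=g)=2^{-g-1}$. By convexity,
\[
E\big[2^{\Sigma/4}\big]\le\sum_{m\ge0}2^{-m-1}E\big[2^{G_m/2}\big]=\frac1{2-\sqrt2}<2\;.
\]
Thus $\Pr(\Sigma>\log(1/z)-1)\le3z^{1/4}$. The same holds for $\bar\vecb$.
\end{IEEEproof}

\subsection{Proofs of the Main Theorems}

Put $\beta'=(\beta+1/2)/2$. Our information set is
\[
\calU=\big\{(i,\vecb):\mbox{$i$ is usable, $\vecb$ is typical, }\beta'n_1\le\wt(\vecb)\le(1-\beta')n_1\big\}\;.
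\]
Lemmas~\ref{lemm:minsum} and~\ref{lemm:states} show that every $\iota\in\calU$ satisfies
\begin{equation}\label{eq:perbit}
\Pr(\hat U_\iota\ne U_\iota)\le2^{-\Phi^{\beta'}}\;,\qquad K(U_\iota|U_1^{\iota-1})\le2^{-\Phi^{\beta'}}\;.
\end{equation}
By Lemma~\ref{lemm:typical} and Hoeffding's inequality,
\begin{equation}\label{eq:rate}
|\calU|/N\ge\varrho-6z^{1/4}-2\exp\big(-2(1/2-\beta')^2n_1\big)\;.
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:main}]
We treat general $B$, as this is needed in Appendix~\ref{sec:cap}. If $\calI\le\epsilon$, a code of rate zero will do, so assume $\calI>\epsilon$. Fix $\mu_1\ge2$ with $(1-1/\mu_1)\beta'>\beta$. Let $\ell$ be the smallest power of two that is at least $(B/\epsilon)^{\mu_0}$, where $\mu_0$ is a large constant. Since $B/\epsilon\ge2$, this makes $\ell$ large, and it ensures that $\ell\ge B^8$ and $|\calG(\ell,0)|\ge\kappa$. Choose $\mu$ so large that $N\ge(B/\epsilon)^\mu$ implies $N\ge L^{\mu_1}$.

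We use the standard polar code with information set $\calU$, and the decoder of Section~\ref{sec:scheme}. The decoder gives up as soon as the squared lengths of the rounds, including the round in progress, sum to more than $7M$.

\begin{subclaim}
The rate is at least $\calI-\epsilon$.
\end{subclaim}
We have $\Phi\ge L\ge\ell$. By Lemma~\ref{lemm:usable} and~\eqref{eq:rate}, the gap to $\calI$ is at most a constant times a fixed negative power of $\ell$. It is at most $\epsilon$ when $\mu_0$ is large.

\begin{subclaim}
The probability of decoding error is at most $2^{-N^\beta}$.
\end{subclaim}
The decoder always has the correct markers, and it reproduces each frozen bit as long as its earlier decisions are correct. So it fails only if it gives up, or if $\hat U_\iota\ne U_\iota$ for some $\iota\in\calU$. This event is determined by $(\vecU,\vecY)$. If $\vecU$ has the law $P$ induced by the input process, then~\eqref{eq:perbit} and Lemma~\ref{lemm:time} bound its probability by $N2^{-\Phi^{\beta'}}+2\exp(-\sqrt M)$.

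The encoder induces a law $\tilde P$ that differs from $P$ only in the conditional laws at indices in $\calU$. Changing these one at a time, as in~\cite{HY,TPFV}, gives
\[
\sum_\vecu|\tilde P(\vecu)-P(\vecu)|\le\sum_{\iota\in\calU}\sum_{u_1^\iota}P(u_1^{\iota-1})\left|\tfrac12-P(u_\iota|u_1^{\iota-1})\right|=\sum_{\iota\in\calU}K(U_\iota|U_1^{\iota-1})\le N2^{-\Phi^{\beta'}}\;.
\]
Since $M\ge\Phi\ge N^{1-1/\mu_1}$, the error probability is at most $(2N+2)2^{-N^{(1-1/\mu_1)\beta'}}$. This is at most $2^{-N^\beta}$, because $N\ge2^{\mu_0}$ is large.

\begin{subclaim}
The encoding complexity is $O(N\log N+2^{O(B)}N)$. After increasing $\mu$ if necessary, the decoding complexity is $O(N\log N+2^{O(B)}N\epsilon^{-\mu})$.
\end{subclaim}
The cost of encoding, and of reproducing the frozen bits at the decoder, is given by~\eqref{eq:enc}. Tracking uses $O(\Delta^2M)$ match tests. By Section~\ref{sec:trellis}, each test takes time polynomial in $2^B\ell$.

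Next consider the estimates $\tilde V_i(\phi)$. For fixed $\alpha,\alpha'$, the trimmed output equals a nonempty string $\vecy$ exactly when the output matches the pattern $?^\alpha\concat\vecy\concat{?^{\alpha'}}$. It is empty exactly when the output matches a prefix of $?^{\alpha+\alpha'}$. Each event has a trellis, and we take the disjoint union of these trellises over $\alpha,\alpha'$. Since windows have length at most $2DL$, the union has $O(2^Bd^2L)$ vertices per layer. So all the estimates for one block take time polynomial in $2^BL$.

Finally, min-sum decoding of all the rows takes time $O(L\cdot\Phi\log\Phi)=O(N\log N)$. Since $L$ is polynomial in $B/\epsilon$, the sub-claim follows. Setting $B=1$ proves the theorem.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:strong}]
Here $B=1$. We fix a large $\ell$, let $n\to\infty$, and only then let $\ell\to\infty$. If $\calI=0$, we declare that no row is usable; parts 1) and 2) of Lemma~\ref{lemm:states} do not involve the markers, and remain valid. Write $Z_\iota=Z(U_\iota|U_1^{\iota-1},\vecY)$.

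\emph{Part I: the limits \eqref{eq:low} and \eqref{eq:high}.} Let $\calU'$ be the set of indices at which both $Z_\iota$ and $K(U_\iota|U_1^{\iota-1})$ are at most $2^{-N^\beta}$. By~\eqref{eq:perbit} and~\eqref{eq:relations}, $\calU\subseteq\calU'$ for large $n$. Each index in $\calU'$ contributes $1-o(1)$ to $I(\vecX;\vecY)=\sum_\iota I(U_\iota;\vecY|U_1^{\iota-1})$, so $|\calU'|/N\le\calI+o(1)$. Together with Lemma~\ref{lemm:usable} and~\eqref{eq:rate}, this shows that $|\calU'|/N\to\calI$. It also shows that $\varrho\to\calI$ and $\limsup_n|\calU'\setminus\calU|/N\to0$ as $\ell\to\infty$.

For a regular hidden-Markov process, the fraction of indices with $Z(U_\iota|U_1^{\iota-1})\le2^{-N^\beta}$ tends to $1-\calH_X$~\cite{SasogluTal,ShuvalTal}. These indices also have $Z_\iota\le2^{-N^\beta}$. For large $n$ they lie outside $\calU'$, since $Z+K\ge1$. Hence the lower limit of the left side of~\eqref{eq:low} is at least $\calI+1-\calH_X=1-\calH_{X|Y}$.

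Next, take the rows counted in~\eqref{eq:manyhigh}, and in them the typical $\vecb$ with $\wt(\bar\vecb)\ge\beta'n_1$. By Lemmas~\ref{lemm:states} and~\ref{lemm:typical}, the lower limit of the left side of~\eqref{eq:high} is at least $\calH_{X|Y}$. The two sets in~\eqref{eq:low} and~\eqref{eq:high} are disjoint for large $n$, so both limits follow.

\emph{Part II: the limit \eqref{eq:second}.} For large $n$, the set in~\eqref{eq:second} is contained in $\calU'$. By Part I, it suffices to count its elements in $\calU$. For $\iota=(i,\vecb)\in\calU$, Lemmas~\ref{lemm:minsum} and~\ref{lemm:states} and~\eqref{eq:relations} give
\[
z_*^{2^{\wt(\vecb)}}\le Z_\iota\le2\cdot2^{-2^{\wt(\vecb)-1}}\;.
\]
Thus $\log\log(1/Z_\iota)$ differs from $\wt(\vecb)$ by an amount that stays bounded as $n\to\infty$. Also, $n-n_1$ is fixed. By the central limit theorem, the fraction of $\vecb$ with $\wt(\vecb)\ge(n+\gamma\sqrt n)/2+O(1)$ tends to $Q(\gamma)$. So the number of elements in $\calU$, divided by $N$, is within $6z^{1/4}+o(1)$ of $\varrho\,Q(\gamma)$. Letting $\ell\to\infty$ completes the proof.
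\end{IEEEproof}

\appendices

\section{Bhattacharyya Parameter and Total Variation}\label{sec:ZK}

Let $X$ be a bit with discrete side information $R$, and let $m(R)=\Pr(X=0|R)-\Pr(X=1|R)$. Define
\[
Z(X|R)=E\sqrt{1-m(R)^2}\;,\qquad K(X|R)=E|m(R)|\;.
\]
Write $H=H(X|R)$, and let $\Pe$ be the error probability of the MAP estimate of $X$. We use the standard relations
\begin{equation}\label{eq:relations}
1-K=2\Pe\le H\le Z\le2\sqrt{\Pe}\;,\qquad Z^2\le H\;,\qquad K^2\le2(1-H)\;.
\end{equation}
Each holds for a bit with no side information, and extends by Jensen's inequality; see~\cite{ShuvalTal}. Additional side information cannot increase $Z$ or decrease $K$.

Given two independent pairs $(X_1;R_1)$ and $(X_2;R_2)$, not necessarily identically distributed, the \emph{minus} operation forms $(X_1\oplus X_2;\,R_1,R_2)$ and the \emph{plus} operation forms $(X_2;\,X_1\oplus X_2,R_1,R_2)$. Their parameters satisfy
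\begin{gather}
Z^+=Z_1Z_2\;,\qquad\sqrt{Z_1^2+Z_2^2-Z_1^2Z_2^2}\le Z^-\le Z_1+Z_2-Z_1Z_2\;,\label{eq:Zsteps}\\
K^-=K_1K_2\;,\qquad K^+\le K_1+K_2\;.\label{eq:Ksteps}
\end{gather}
These are also standard, and can be checked as follows. Condition on $R_1,R_2$, and write $m_j=m(R_j)$ and $z_j=\sqrt{1-m_j^2}$. Direct calculation gives the conditional values $z_1z_2$, $\sqrt{z_1^2+z_2^2-z_1^2z_2^2}$, $|m_1m_2|$, and $\max\{|m_1|,|m_2|\}$ for $Z^+$, $Z^-$, $K^-$, and $K^+$, respectively. The second expression is convex in each variable separately, and is at most $z_1+z_2-z_1z_2$. Now average.

\section{Approaching Capacity}\label{sec:cap}

Let $C_B$ be the maximum of $I(\vecX;\vecY)/B$ over all inputs of length $B$. By Dobrushin's theorem~\cite{Dobrushin}, the capacity is $C=\lim_{B\to\infty}C_B$. Revealing where the outputs of consecutive length-$B$ pieces end turns the channel into a memoryless one. Hence $C_{qB}\le C_B$ for all $q$, and so $C\le C_B$.

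\begin{IEEEproof}[Proof of Theorem~\ref{theo:cap}]
Let the input consist of i.i.d.\ pieces of length $B\ge2$, each drawn from a law that attains $C_B$. This is an input process in the sense of Section~\ref{sec:background}, and its chain has a single state. Our constants therefore depend only on the channel and on $\beta$. Lemma~\ref{lemm:rates} with $L=B$ gives
\[
\calI\ge C_B-O\!\left(\frac{\log B}{B}\right)\ge C-O\!\left(\frac{\log B}{B}\right).
\]
So $\calI\ge C-\epsilon/2$ for some power of two $B=O(\epsilon^{-1}\log\epsilon^{-1})$. Apply the proof of Theorem~\ref{theo:main} with this $B$, and with $\epsilon/2$ in place of $\epsilon$. The required length is polynomial in $B/\epsilon$, and hence in $1/\epsilon$. The three sub-claims give the stated rate, error probability, and complexity.
\end{IEEEproof}

\end{document}
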